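\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\pain}{\partial_\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[The asymptotic theorem at the critical height]
{The asymptotic theorem for minimal surfaces in $\hd\times\R$ at the critical height, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sa Earp and Toubiana showed that the asymptotic boundary of a minimal surface in $\hd\times\R$ cannot turn back inside an open slab of width $\pi$. We settle the case of the closed slab, for arbitrary continuous arcs. Such a turn is possible exactly when it consists of a vertical segment of length $\pi$ and two branches that do not turn back, whose vertical distance $\pi-\delta(\theta)$ at angle $\theta$ from the segment satisfies $\int_0\delta(\theta)\theta^{-3}d\theta<+\infty$. Outside the slab the same criterion holds under a mild hypothesis, which cannot be omitted.

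We also prove that a finite union of disjoint Jordan curves bounds a properly embedded minimal surface with compact boundary if and only if each of its turns is locally possible. This characterizes explicitly the $C^1$ curves and the piecewise analytic curves that bound such surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we extend the Asymptotic Theorem of R.~Sa Earp and E.~Toubiana to its critical height, and we prove a converse. Their theorem \cite[Theorem 2.1]{ST} concerns an arc of $\pain\hd\times\R$ which touches a vertical line from one side. If the arc lies in an open slab of width $\pi$, it bounds no properly immersed minimal surface continuous up to infinity, even if a finite boundary is allowed. On the other hand, every rectangle of height greater than $\pi$ bounds a minimal disk \cite[Proposition 2.1]{ST}.

Between these two statements lies an arc which turns back along a vertical segment of length exactly $\pi$. Let $\pi-\delta(\theta)$ be the vertical distance between its two branches at angle $\theta$ from the segment. We show that the existence of a minimal surface is decided by the condition
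$$
\int_0\frac{\delta(\theta)}{\theta^3}\,d\theta<+\infty .
$$
For arcs in a closed slab of width $\pi$ we need no regularity of the arc, and no assumption on the topology of the surface or on its continuity at infinity. Thus the narrowing $\delta=\theta^2$ is forbidden, whereas $\delta=\theta^3$ occurs in the boundary of a complete embedded minimal surface. The criterion also holds for a large class of arcs leaving the slab, which we call admissible.

B.~Nelli, R.~Sa Earp and E.~Toubiana \cite{NST} extended the Asymptotic Theorem to $\mathbb H^n\times\R$, again for open slabs. For the closed slab, \cite[Corollary 2.1]{ST} gives a global nonexistence result, in which the surface is complete and the whole curve lies in the slab. B.~Coskunuzer \cite{Co1} characterized the curves of height different from $\pi$ which bound area minimizing surfaces. He, and B.~Kloeckner and R.~Mazzeo \cite{KM}, found further curves bounding minimal surfaces. Later he showed that the converse of the Asymptotic Theorem is false for complete surfaces \cite{Co2}.

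We prove that the converse is true for surfaces with compact boundary: turning back is the only obstruction. In particular, a $C^1$ curve bounds such a surface if and only if it contains no arc of the kind excluded in \cite{ST}.

Our barriers are perturbations of the parabolic catenoids $y=\vp\sin t$ of B.~Daniel \cite{Da} and L.~Hauswirth \cite{Ha}, whose Jacobi operator was studied by L.~Ferrer, F.~Mart\'\i n, R.~Mazzeo and M.~Rodr\'\i guez \cite{FMMR}. We measure a minimal surface by the smallest parameter $\vp$ for which a barrier encloses its section by a vertical plane. This gives a function of one variable which satisfies a convexity inequality with source $\delta$.

We do not obtain a criterion for nonadmissible turns of height $\pi$. The last section shows that, for arbitrary continuous arcs, no criterion in terms of $\delta$ alone can exist.

\section{An asymptotic theorem at the critical height}

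We set $X=\hd\times\R$ and $\overline X=\overline{\hd}\times\R$. For $E\subset X$, $\pain E$ is the intersection of its closure with $\pain\hd\times\R$. Surfaces need not be connected.

\begin{definition}
Let $\gamma\subset\pain\hd\times\R$ be a Jordan arc or curve and $L$ a vertical line. A {\em tail} of $\gamma$ is a component $I$ of $\gamma\cap L$, containing no end point of $\gamma$, near which $\gamma$ stays on one side of $L$. Its {\em height} is its length, possibly zero. The tail is {\em simple} if the angular distance $\theta$ to $L$ is monotone on the two small subarcs adjacent to $I$, called its {\em branches}.

A compact set $I\subset\gamma$ is {\em fillable} if there are an open neighborhood $\mathcal U$ of $I$ in $\overline X$ and a minimal surface $M$ without boundary, properly immersed in $\mathcal U\cap X$, such that $\pain M\cap\mathcal U=\gamma\cap\mathcal U$.
\end{definition}

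Let $I$ be a simple tail of height $\pi$, placed between the heights $0$ and $\pi$. Its lower and upper branches are graphs $t=b(\theta)$ and $t=a(\theta)$, $0<\theta\leq\theta_0$, apart from countably many vertical segments. We set $\delta=\pi-(a-b)$.

\begin{definition}
The tail is {\em admissible} if there is $m\in C^2((0,\theta_0])$, with $m(0+)=0$ and $m''=O(\theta^{\kappa-2})$ for some $\kappa\in(0,1)$, such that the functions
$$
\alpha=\pi+m-a,\qquad \beta=b-m
$$
make at least one of $\int_0(\alpha^++\beta^+)\theta^{-3}d\theta$ and $\int_0(\alpha^-+\beta^-)\theta^{-3}d\theta$ finite. Since $\delta=\alpha+\beta$, the {\em defect}
$$
D(I)=\int_0^{\theta_0}\frac{\delta(\theta)}{\theta^3}\,d\theta\in[-\infty,+\infty]
$$
is then well defined.
\end{definition}

\begin{theorem}[Sharp Asymptotic Theorem]\label{T.main}
Let $I$ be a tail of height $\ell$.
\begin{enumerate}
\item If $\ell<\pi$, or if $I$ is not simple, then $I$ is not fillable.
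\item If $\ell=\pi$ and $I$ is simple and admissible, then $I$ is fillable if and only if $D(I)<+\infty$.
\item If $\ell>\pi$ and $I$ is simple, then $I$ is fillable.
\end{enumerate}
In $(2)$ and $(3)$ a fillable tail is filled by a complete properly embedded minimal surface whose asymptotic boundary is a Jordan curve.
\end{theorem}

The new statement is (2). Statement (1) is essentially \cite[Theorem 2.1]{ST}, and (3) is within reach of \cite{Co1,KM}. We prove (1) below, the nonexistence part of (2) in Section \ref{S.non}, and the existence statements in Section \ref{S.ex}.

\begin{corollary}\label{C.slab}
Let $\gamma$ be a Jordan arc in a closed slab of width $\pi$. Suppose that $\gamma$ meets a vertical line $L$, stays on one side of $L$, and has no end point on $L$. Then $\gamma\cap L$ is fillable if and only if it is a simple tail of height $\pi$ and $\int_0\delta(\theta)\theta^{-3}d\theta<+\infty$.
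\end{corollary}

\begin{proof}
Each component of $\gamma\cap L$ is a tail, and one of height $\pi$ is the whole of $\gamma\cap L$. If it is simple, then it is admissible with $m=0$, since $\alpha,\beta\geq0$.
\end{proof}

\begin{corollary}\label{C.reg}
A simple tail of height $\pi$ is admissible in each of the following cases.
\begin{enumerate}
\item One of $a,b$ is in $C^{1,\kappa}([0,\theta_0])$, and the integral $D(I)$ is not of the form $\infty-\infty$.
\item The arc is piecewise real analytic.
\item The arc is a regular $C^1$ arc. In this case the tail is fillable.
\end{enumerate}
If $a,b\in C^{2,\kappa}([0,\theta_0])$, the tail is fillable if and only if either $\delta'(0)<0$, or $\delta'(0)=0$ and $\delta''(0)\leq0$.
\end{corollary}

\begin{proof}
In (1), say $b\in C^{1,\kappa}$, and take $m(\theta)=\int b(\theta+\theta^2\sigma)\varrho(\sigma)d\sigma$ with an even mollifier $\varrho$. This formula reproduces affine functions, so $b-m=O(\theta^{2+2\kappa})$ and $m''=O(\theta^{2\kappa-2})$. In (2) the branches are Puiseux series, so $\delta$ has constant sign near $0$ and we take $m=b$. In (3) the height is monotone along the arc near $I$, so $\alpha,\beta\leq0$ for $m=0$. The last assertion follows from (1) and Taylor's formula.
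\end{proof}

We use the half-plane model $z=x+iy$, with $L=\{\infty\}\times\R$ and $x=\cot(\theta/2)$. The branches then go to $x=+\infty$, and the measure $\theta^{-3}d\theta$ is comparable to $x\,dx$. After decreasing $\kappa$, the function $m$, regarded as a function of $x$, satisfies for large $x$
\begin{equation}\label{E.m}
|m'|\leq x\om,\qquad |m''|\leq\om,\qquad\text{where }\om(x)=x^{-2-\kappa}.
\end{equation}

We recall two families of minimal surfaces. There are rotational catenoids of every height less than $\pi$ \cite[Lemma 5.1]{ST}. Next, let $A\subset\pain\hd$ be an open arc with distinct ends and $J$ an open interval of length $\ell>\pi$. By \cite[Proposition 2.1]{ST}, the curve $\partial(A\times J)$ bounds a minimal disk, which cuts off a domain $T(A,J)\subset\hd\times J$. The section of $T(A,J)$ at height $t$ consists of the points on the side of $A$ at distance more than $\rho(t)$ from the geodesic joining the ends of $A$. The continuous function $\rho$ does not depend on $A$, and $\min\rho\to\infty$ as $\ell\downarrow\pi$.

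The next lemma is the catenoid argument of \cite{ST}.

\begin{lemma}\label{L.thin}
Let $S\subset L$ be a compact segment of length less than $\pi$, and let $M$ be a minimal surface properly immersed near $S$. Suppose that $\pain M$ omits the ends of $S$ and stays on one side of $L$ near $S$. Then $S\cap\pain M=\emptyset$.
\end{lemma}

\begin{proof}
Write $S=\{\infty\}\times[t_1,t_2]$. For large $R$, the part $M'$ of $M$ in $\{|z|\geq R,\ t_1\leq t\leq t_2\}$ avoids the heights $t_1,t_2$, and $\pain M'$ omits, say, $\{x<0\}$. Take a compact piece of catenoid with boundary at the heights $t_1,t_2$, lying within a distance $r$ of its axis. Move the axis in the connected set of points of $\{|z|>R\}$ at distance more than $r$ from $\{|z|=R\}$. The piece misses $M'$ when the axis is close to the ideal point $-2R$. By the maximum principle it always misses $M'$. So $M'$ lies within distance $2r$ of $\{|z|=R\}$, and does not accumulate on $L$.
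\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}-(1)]
A tail of height less than $\pi$ is contained in a segment $S$ as in Lemma \ref{L.thin}, so it is not fillable. If $I$ is not simple, then $\theta$ has local extrema on arbitrarily small subarcs adjacent to $I$. Hence every neighborhood of $I$ contains a tail of small height.
\end{proof}

\begin{lemma}\label{L.growth}
Let $M$ fill a simple tail $\{\infty\}\times[0,\pi]$. For small $e>0$ and large $R$, the surface $M_R=M\cap\{x\geq R,\ -e\leq t\leq\pi+e\}$ has its boundary in $\{x=R\}$ and meets every plane $\{x=x_0\}$, $x_0\geq R$. On $M_R$ the function $y$ is bounded where $x$ is bounded, and
\begin{equation}\label{E.growth}
y=o(x),\qquad \dist(t,[0,\pi])\to0\qquad\text{as }x\to+\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $M'=M\cap\{|z|\geq R_0,\ -e\leq t\leq\pi+e\}$. Its closure meets $L$ only in the tail, so $\dist(t,[0,\pi])\to0$ on $M'$ as $|z|\to\infty$. For large $R_0$ its boundary is therefore in $\{|z|=R_0\}$.

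Let $J\supset[0,\pi]$ be an open interval. Increase $R_0$ so that the heights of $M'$ lie in a compact part of $J$. For $s>s_0$ let $A_s=\pain\hd\setminus[-s,-s_0]$. If $s_0$ is large, then $\partial M'\subset T(A_s,J)$ and $\pain M'\subset A_s\times J$ for all $s$. Also $M'\subset T(A_s,J)$ for $s$ close to $s_0$, hence for all $s$ by the maximum principle. Letting $s\to\infty$ we get $y\sinh(\min\rho)\leq x+s_0$ on $M'$. As the length of $J$ is arbitrarily close to $\pi$, the bounds on $y$ follow.

If $M_R$ missed $\{x=x_0\}$, then $M_R\cap\{x>x_0\}$ would contradict Lemma \ref{L.thin} for the segment $\{x_0\}\times[-1,1]$.
\end{proof}

\section{Barriers near the parabolic catenoid}

In the orthonormal frame $e_1=y\partial_x$, $e_2=y\partial_y$, $e_3=\partial_t$, the horizontal entries of the Hessian of a function $F$ are
$$
\nabla^2_{11}F=y^2F_{xx}-yF_y,\quad \nabla^2_{12}F=y^2F_{xy}+yF_x,\quad \nabla^2_{22}F=y^2F_{yy}+yF_y .
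$$
For a unit vector $N=(N_1,N_2,N_3)$ we set
$$
J_NF=\Delta F-\nabla^2F(N,N)+(1-N_3^2)F .
$$
If $N$ is normal to a minimal surface $M$, then $J_NF=\Delta_MF+(1-N_3^2)F$. At a regular zero of $F$ we write $JF$ for $J_NF$ with $N=\nabla F/|\nabla F|$. If $F|_M$ has a local maximum at such a point, then $JF\leq0$. If $JF<0$, the mean curvature vector of $\{F=0\}$ points out of $\{F<0\}$.

A direct computation gives, at a point where $\psi(x)=1$,
\begin{equation}\label{E.Jy}
J_N(y/\psi)=-(1-N_1^2)y^3\psi''+2y(N_1+y\psi'N_2)^2+2y^3\psi'^2N_3^2 .
\end{equation}
With $\tau=t-m(x)$ we also have
\begin{equation}\label{E.Jsin}
\begin{split}
J_N\sin\tau={}&-\cos\tau\,\big[(1-N_1^2)y^2m''-2ym'N_1N_2\big]\\
&-\sin\tau\,\big[(1-N_1^2)y^2m'^2+2ym'N_1N_3\big].
\end{split}
\end{equation}

We now add to $y/\vp-\sin\tau$ some terms which prescribe the asymptotic boundary. Throughout, $\vp>0$ is a parameter, $\eta=y/\vp$ and $-1\leq\tau\leq\pi+1$. Fix a smooth function $0\leq\chi(\tau)\leq1$, symmetric about $\pi/2$, equal to $0$ on $[\pi/4,3\pi/4]$ and to $1$ outside $(\pi/6,5\pi/6)$. Set
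\begin{gather*}
\zeta=\chi(\tau)\sgn(\cos\tau)\sqrt{(1-\eta^2)^+}+(1-\chi(\tau))\cos\tau,\\
Z_0=\frac1{\cosh\sigma-\zeta},\qquad Z_1=\frac1{\cosh\sigma+\zeta}.
\end{gather*}
Fix smooth functions $g_1,g_2\geq0$ which vanish for $Z\leq1/4$, such that $g_1$ is convex, $g_1'=1$ for $Z\geq1/3$, and $g_2=Z+\log Z$ for $Z\geq1$. Given continuous functions $f_j,h_j:\R\to[0,\e]$, $j=0,1$, we define
\begin{align*}
u_j&=\frac1{2\pi}\int\eta\,g_1(Z_j)\,f_j(x-\vp\sigma)\,d\sigma,\\
v_j&=\frac1{2\pi}\int\eta\,g_2(Z_j)\,h_j(x-\vp\sigma)\,d\sigma .
\end{align*}
The kernels vanish for $|\sigma|\geq3$ and are at most $C\eta/(\sigma^2+\min(\eta^2,1))$. So $0\leq u_j,v_j\leq C\e(1+\eta)$.

For $\tau\leq\pi/6$ and small $r=\sqrt{\sigma^2+\eta^2}$, the function $1/Z_0$ is smooth and equals $r^2/2+O(r^4)$. Hence
\begin{equation}\label{E.pole}
g_i(Z_0)=\frac2{r^2}+P_i,\qquad |P_i|\leq C|\log r|,\quad |DP_i|\leq \frac Cr,\quad |D^2P_i|\leq \frac C{r^2}.
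\end{equation}
Thus, for $\tau\leq\pi/6$ and $\eta\to0$, the kernels with $j=0$ are approximate identities and those with $j=1$ tend to zero. In particular $u_0\to f_0(x)$, $v_0\to h_0(x)$ and $u_1,v_1\to0$ as $y\to0$. For $\tau\geq5\pi/6$ the indices are exchanged.

For a constant $\Lambda\geq1$ we set
\begin{align*}
\Psi^+&=\eta-\sin\tau+\Lambda y^2\om+\sum_j(u_j+\Lambda u_j^2)-\sum_j(v_j-\Lambda v_j^2),\\
\Psi^-&=\eta-\sin\tau-\Lambda y^2\om+\sum_j(v_j-\Lambda v_j^2).
\end{align*}
For small $\e$ we have $\Psi^+>0$ where $\eta\geq2$. Finally we write $f=f_0+f_1$, $h=h_0+h_1$ and
$$
A_\vp f(x)=\int_{-1}^1f(x+\vp\sigma)\,d\sigma,\qquad B_\vp h(x)=\int_{-3}^3h(x+\vp\sigma)\,d\sigma .
$$

\begin{lemma}[Barriers]\label{L.bar}
There are absolute constants $\Lambda,C\geq1$ and $c>0$ such that the following holds for all small $\e>0$. Assume \eqref{E.m}, and substitute a positive $C^2$ function $\vp=\psi(x)$ in $\Psi^\pm$. Consider a zero of $\Psi^\pm$ at which $x\geq1$, $\eta\leq2$, $\psi\leq\e x$ and $|\psi'|\leq\e$. This zero is regular, and there:
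\begin{enumerate}
\item[(a)] if $J\Psi^+\leq0$, then
\begin{equation}\label{E.visc}
\psi\psi''\geq cA_\psi f-C\big(B_\psi h+\psi^2\om+|\psi'|\psi x\om\big);
\end{equation}
\item[(b)] if $\psi\psi''>C(B_\psi h+\psi^2\om+\psi'^2)$, then $J\Psi^-<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Until the last step the constants do not depend on $\Lambda$, and we assume that $\Lambda\e$ is small. By a dilation of the half-plane we arrange that $\psi=1$ at the point. This replaces $\om$, $m'$, $m''$ by $\psi^2\om$, $\psi m'$, $\psi^2m''$. Keeping the same letters and writing $p=\psi'$, we have
$$
|p|,|m'|\leq\e,\qquad |m''|,\,m'^2\leq\om\leq\e^2,\qquad |\om'|+|\om''|\leq C\om .
$$
At the zero, $\sin\tau=y+O(\e)$ and therefore $\zeta=\cos\tau+O(\e)$. In the {\em middle zone} $\pi/6<\tau<5\pi/6$ we have $y\geq0.4$. In the two {\em end zones} we have $y\leq0.6$, and the kernels do not depend on $\tau$.

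\smallskip
{\em Step 1: size of the kernels.} Let $w$ be one of the four functions $u_j,v_j$; by symmetry we may take $j=0$. Let $k=y\,g(Z)$ be its kernel, and let $\tilde w$ be the same integral with the kernel
$$
\tilde k=y\,(g+|g'|+|g''|)(Z).
$$
To differentiate $w$ we integrate in $\xi=x-\vp\sigma$, so that the kernel becomes $y\vp^{-2}g(Z)$. Away from the pole $r=0$, its derivatives of order at most two with respect to $\partial_x,\partial_\vp,\partial_\tau,y\partial_y$ are $O(\tilde k)$.

Near the pole $\tilde k$ is comparable to $y/r^2$. By \eqref{E.pole} the kernel is
$$
\frac{2y}{(x-\xi)^2+y^2}+\frac y{\vp^2}\,P_i\Big(\frac{x-\xi}\vp,\frac y\vp\Big),
$$
and the first term does not depend on $\vp$. So the derivatives $\partial_\vp$, $\partial_\vp^2$, $y\partial_y\partial_\vp$ of the kernel are $O(y|\log r|)$, and $\partial_x\partial_\vp$ is $O(y/r)$. All these are $O(\tilde k)$. Since $\log r$ is integrable in $\sigma$, we also get $|\partial_\vp w|\leq C\e y$.

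The number $\psi''$ enters $J\Psi^\pm$ only through the term
\begin{equation}\label{E.psi}
(1-N_1^2)y^2\psi''\partial_\vp\Psi^\pm=-(1-N_1^2)(1+O(\e))\,y^3\psi''.
\end{equation}
We compute all the other terms with $\psi''=0$. The bounds above then give
\begin{equation}\label{E.w}
|w|+|\nabla w|+|\nabla^2w|\leq C\tilde w\leq C\e .
\end{equation}

\smallskip
{\em Step 2: the model operator.} Let $\nu$ be the unit vector in the direction of $(0,y,-\zeta)$. Suppose first that $p=m'=m''=0$. The minimal surface $y=\sin\tau$ has normal $\nu$ and induced metric $(dx^2+d\tau^2)/\sin^2\tau$. On it $J_\nu=y^2(\partial_x^2+\partial_\tau^2+1)$, and $yZ=\sin\tau/(\cosh\sigma-\cos\tau)$ is harmonic. Hence
$$
J_\nu(yZ)=y^3Z,\qquad |\nabla^TZ|^2=y^2Z^3(\cosh\sigma+\zeta),
$$
where $\nabla^T$ is the part of the gradient orthogonal to $\nu$. At our point these identities hold exactly in the end zones, and up to $O(\e)$ in the middle zone. Since $J_\nu y=0$, the chain rule gives $J_\nu k=g'J_\nu(yZ)+yg''|\nabla^TZ|^2$. Thus
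\begin{equation}\label{E.k}
J_\nu k=y^3\big[Zg'+Z^3(\cosh\sigma+\zeta)g''\big]+O(\e y^2\tilde k).
\end{equation}
As $\nu_1=0$, the numbers $p,m',m''$ affect only the term $y^2\partial_x^2$ of $J_\nu$. By Step 1 their effect is $O(\e y^2\tilde k)$, so \eqref{E.k} holds in general.

For $g=g_1$ we have $g\leq Zg'$, and $\cosh\sigma\geq2$ where $g''\neq0$. So the bracket is at least a constant times $g+g'+g''$. Moreover $\tilde k\geq y$ for $|\sigma|\leq1$. For $g=g_2$ and $Z\geq1$ the bracket is $Z+1-Z(\cosh\sigma+\zeta)\leq2-Z$, because $\cosh\sigma+\zeta\geq2-1/Z$. For $Z\leq1$ it is bounded. Consequently, for some $c_1>0$,
\begin{equation}\label{E.model}
\begin{gathered}
J_\nu u_j\geq c_1y^2\tilde u_j,\qquad \tilde u_j\geq c_1yA_1f_j,\\
J_\nu v_j\leq-c_1y^2\tilde v_j+Cy^3B_1h_j .
\end{gathered}
\end{equation}

\smallskip
{\em Step 3: the true normal.} Let $G=\sum(|\nabla u_j|+|\nabla v_j|)\leq C\e$. We have
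$$
\nabla\Psi^\pm=\big(-y^2p+ym'\cos\tau\pm\Lambda y^3\om',\ y\pm2\Lambda y^2\om,\ -\cos\tau\big)+O(G).
$$
So $|\nabla\Psi^\pm|=1+O(\e)$, and the unit normal $N$ satisfies
\begin{equation}\label{E.N}
|N_1|\leq C(y^2|p|+y|m'|+\Lambda y^3\om+G),\qquad |N-\nu|\leq C(\e y+G).
\end{equation}
In the end zones the second bound is read on the horizontal components, which determine the vertical one. In these zones $w$ does not depend on $t$, so only the horizontal components of $N$ enter $J_Nw$. In the middle zone $y\geq0.4$. In both cases \eqref{E.w} gives
$$
|J_Nw-J_\nu w|\leq C|N-\nu|\,(y+|N-\nu|)\,\tilde w\leq C(\e y^2\tilde w+G^2),
$$
where we used $yG\tilde w\leq G^2+y^2\tilde w^2$.

Now let $\nabla^T$ refer to $N$. Then
$$
J_N(w^2)=2wJ_Nw-(1-N_3^2)w^2+2|\nabla^Tw|^2 .
$$
We have $1-N_3^2\leq C(y^2+G^2)$. In the end zones $2|\nabla^Tw|^2\geq2N_3^2|\nabla w|^2\geq|\nabla w|^2$. In the middle zone $|\nabla w|^2\leq C\e y^2\tilde w$. With \eqref{E.model}, and since $\Lambda\e$ is small, we obtain
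\begin{equation}\label{E.uv}
\begin{split}
J_N(u_j+\Lambda u_j^2)&\geq\tfrac12c_1^2y^3A_1f_j+\Lambda|\nabla u_j|^2-CG^2,\\
-J_N(v_j-\Lambda v_j^2)&\geq-Cy^3B_1h_j+\Lambda|\nabla v_j|^2-CG^2 .
\end{split}
\end{equation}
For $\Psi^-$ we take $f_j=0$ throughout.

\smallskip
{\em Step 4: conclusion.} From \eqref{E.Jy}, \eqref{E.Jsin} and \eqref{E.N},
\begin{gather*}
0\leq J_N(y/\psi)\leq C\big(y^3(p^2+\om)+G^2\big),\\
|J_N\sin\tau|\leq C\big(y^2\om+y^3|pm'|+G^2\big).
\end{gather*}
Also
$$
J_N(y^2\om)=y^2\om\,(2+3N_1^2-3N_2^2)+O(y^3\om)\geq y^2\om-Cy^3\om .
$$
Fix $\Lambda$ so large that the terms $\Lambda|\nabla w|^2$ in \eqref{E.uv} absorb all the terms $CG^2$, and $\Lambda y^2\om$ absorbs $Cy^2\om$. Then take $\e$ small. Restoring \eqref{E.psi}, we find, with some $\vartheta\in[1/2,2]$,
\begin{align*}
y^{-3}J\Psi^+&\geq-\vartheta\psi''+\tfrac12c_1^2A_1f-C(B_1h+\om+|pm'|),\\
y^{-3}J\Psi^-&\leq-\vartheta\psi''+C(B_1h+\om+p^2).
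\end{align*}
Undoing the dilation gives (a) and (b).
\end{proof}

In Sections \ref{S.non} and \ref{S.ex} the constants $\Lambda,C,c$ are those of Lemma \ref{L.bar}, and $\e\leq1/100$ is fixed, with $\Lambda\e$ small.

\section{Nonexistence for tails of infinite defect}\label{S.non}

\begin{proof}[Proof of the nonexistence part of Theorem \ref{T.main}-(2)]
Suppose that $D(I)=+\infty$ and that $I$ is fillable. Then
$$
\int^\infty x(\alpha^-+\beta^-)\,dx<\infty,\qquad \int^\infty x(\alpha^++\beta^+)\,dx=\infty .
$$
We write $M$ for the surface $M_R$ of Lemma \ref{L.growth}; we shall increase $R$ several times.

Where a branch has a vertical segment, give $\alpha$ or $\beta$ its smallest value. These functions are then lower semicontinuous. By monotone approximation there are continuous functions $f_j,h_j:\R\to[0,\e]$, tending to zero at $+\infty$, such that for $x\geq R$
$$
f_0\leq\beta^+/4,\quad f_1\leq\alpha^+/4,\quad h_0>2\beta^-,\quad h_1>2\alpha^-,
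$$
and such that $\int^\infty xf=\infty$ and $\int^\infty xh<\infty$. At a point of the lower branch the limit of $\Psi^+$ is at most $2f_0-h_0/2-\sin\beta<0$, and similarly on the upper branch. So $\Psi^+<0$ near the branches, locally uniformly in $x$ and $\vp$. This remains true if the $h_j$ are increased, and it ensures that the contact points below lie in $X$.

\medskip
{\em Claim 1. Let $\e_1>0$. At the points of $M$ with $x$ large, $\Psi^+<0$ for all $\vp\in[\e_1x,\e x/2]$.}

\smallskip
Otherwise $\Psi^+\geq0$ at points $q_n\in M$ with abscissas $x_n\to\infty$, for parameters $\vp_n\in[\e_1x_n,\e x_n/2]$. Put $s=(x-x_n)/\vp_n$, and on the window $|s|\leq10$ take $\psi=\vp_n(1-\e s^2/20)$. Then $\psi\leq\e x$, $|\psi'|\leq\e$ and $\psi\psi''\leq-\e/20$.

Let $0\leq\chi_1(s)\leq1$ be continuous, equal to $0$ for $|s|\leq3$ and to $1$ for $|s|\geq7$. Fix $\lambda>0$ with $24C\lambda<\e/20$, and replace $h_j$ by $h_j+\lambda(\mu+\chi_1)$, where $0\leq\mu\leq1$.

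By \eqref{E.growth}, the quantities $\eta$, $y^2\om$, $u_j$ and $\dist(\tau,[0,\pi])$ tend to zero uniformly on the part of $M$ in the window. Consider a point of $M$ such that the new $h_j$ are at least $\lambda$ on $[x-3\psi,x+3\psi]$. There $\Psi^+\leq o(1)-\lambda/2$ in the end zones, and $\Psi^+\leq o(1)-1/2$ in the middle zone. Hence, for large $n$, $\Psi^+<0$ on $M$ in the whole window if $\mu=1$, and at $s=\pm10$ for all $\mu$. For $\mu=0$ the value of $\Psi^+$ at $q_n$ is unchanged.

So, for some $\mu$, the function $\Psi^+|_M$ has an interior maximum equal to zero. There \eqref{E.visc} gives $-\e/20\geq-24C\lambda-o(1)$, a contradiction. This proves Claim 1.

\medskip
For $x\geq R$, let $\Phi(x)$ be the largest $\vp\in(0,\e x/2]$ such that $\Psi^+\geq0$ at some point of $M$ with abscissa $x$. Such values exist, because $M$ meets every plane $x=\text{const}$ and $\Psi^+>0$ for $\eta\geq2$. The function $\Phi$ is positive and upper semicontinuous. By Claim 1 we have $\Phi=o(x)$, and we may assume $\Phi<\e x/2$.

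Suppose that a $C^2$ function $\psi$ touches $\Phi$ from above at $x_0>R$. With $\vp=\psi(x)$ we have $\Psi^+\leq0$ on $M$ for $x$ near $x_0$, with equality at a point over $x_0$. Therefore:
\begin{equation}\label{E.star}
\text{if }|\psi'(x_0)|\leq\e,\text{ then \eqref{E.visc} holds at }x_0 .
\end{equation}

\medskip
{\em Claim 2. The function $\Phi$ is bounded.}

\smallskip
Set
$$
h^*(x)=\int_{|\xi-x|\leq x/2}\frac{h(\xi)\,d\xi}{1+(\xi-x)^2},\qquad F(x)=10C\int_x^\infty(\xi-x)h^*(\xi)\,d\xi .
$$
Since $\int^\infty xh^*<\infty$, both $F$ and $xF'$ tend to zero. If $1\leq\psi\leq\e x$, then $B_\psi h\leq10\psi h^*$, and \eqref{E.visc} implies
\begin{equation}\label{E.lin}
\psi''\geq-F''-C(\psi+x|\psi'|)\,\om .
\end{equation}
For $K\geq4$ and $0<\mu<\e/4$ consider
$$
\psi_K=K(1-x^{-\kappa/2})+\mu(x+x^{1-\kappa/2})-F .
$$
If $R$ is large, independently of $K$ and $\mu$, then for $x\geq R$
\begin{gather*}
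\psi_K\geq K/2,\qquad \psi_K+x|\psi_K'|\leq4(K+\mu x),\\
\psi_K''\leq-F''-\tfrac\kappa4(K+\mu x)x^{-2-\kappa/2},
\end{gather*}
and $\psi_K$ violates \eqref{E.lin} everywhere.

Fix $K_0>\max(4,2\Phi(R))$, and suppose that $\Phi>\psi_{K_0}$ somewhere. As $\Phi=o(x)$, some $\psi_K$ with $K>K_0$ touches $\Phi$ from above at a point $x_0>R$. There $K\leq2\Phi\leq\e x_0$, so $|\psi_K'|\leq\e$. This contradicts \eqref{E.star}. Hence $\Phi\leq\psi_{K_0}$, and letting $\mu\to0$ we get $\Phi\leq K_0$. This proves Claim 2.

\medskip
We now use the divergence of $\int xf$. Since $\Phi$ is bounded and $x^2\om^2\leq\om$, there is a constant $C'>0$ such that, with $\tilde h=h+C'\om$, the conclusion of \eqref{E.star} implies
\begin{equation}\label{E.final}
\psi\psi''+\tfrac12\psi'^2\geq cA_\psi f-CB_\psi\tilde h .
\end{equation}
Let $f_T$ be continuous, with $0\leq f_T\leq f$, $f_T=f$ for $x\leq T-1$ and $f_T=0$ for $x\geq T$. Define
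\begin{gather*}
V_1(x)=\int_x^\infty(\xi-x)f_T(\xi)\,d\xi,\qquad V_2(x)=\int_x^\infty(\xi-x)\tilde h(\xi)\,d\xi,\\
V(x,\vp)=\frac c2A_\vp V_1(x)-12C\,B_\vp V_2(x)+\frac x{T+K_0}.
\end{gather*}
Increase $R$, independently of $T$, so that $|V_{xx}|,|V_{\vp\vp}|\leq\e^2/4$ for $x\geq R$ and $0\leq\vp\leq K_0+1$. Since $V_\vp(x,0)=0$, we have $|V_\vp|\leq\vp$. So $\vp^2-V(x,\vp)$ increases with $\vp$.

The function $E(x)=\Phi(x)^2-V(x,\Phi(x))$ is upper semicontinuous and tends to $-\infty$ at infinity. We have $E(T+K_0)\geq-1$. As $T\to\infty$, $V_1\to+\infty$ uniformly on compact sets, so $E\to-\infty$ uniformly on $[R,R+4K_0/\e]$. For large $T$, therefore, $E$ attains its maximum $\lambda$ at a point $x_0>R+4K_0/\e$. Let $\vp_0=\Phi(x_0)>0$. The equation
\begin{equation}\label{E.impl}
\psi^2-V(x,\psi)=\lambda,\qquad\psi(x_0)=\vp_0,
\end{equation}
defines near $x_0$ a $C^2$ function which touches $\Phi$ from above.

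Let us bound its slope. For $x\geq R$ we have $\lambda\geq E(x)\geq-V(x,0)$. Hence $\lambda+V(x,\vp_0)\geq-\vp_0^2$, while $\lambda+V(x_0,\vp_0)=\vp_0^2$. Taylor's formula at $x=x_0\pm4\vp_0/\e$ gives
$$
-\vp_0^2\leq\vp_0^2-\frac{4\vp_0}\e|V_x(x_0,\vp_0)|+2\vp_0^2 .
$$
So $|\psi'(x_0)|=|V_x|/(2\vp_0-V_\vp)\leq\e$, and \eqref{E.final} holds at $x_0$.

On the other hand, differentiating \eqref{E.impl} twice we get, at $x_0$,
\begin{align*}
\Big(2-\frac{V_\vp}\psi\Big)\psi\psi''+2\psi'^2
={}&\frac c2\int_{-1}^1f_T(x_0+\psi\sigma)(1+\psi'\sigma)^2d\sigma\\
&-12C\int_{-3}^3\tilde h(x_0+\psi\sigma)(1+\psi'\sigma)^2d\sigma\\
\leq{}&cA_\psi f-6CB_\psi\tilde h .
\end{align*}
The factor $2-V_\vp/\psi$ lies in $[1,3]$. Thus $\psi\psi''+\frac23\psi'^2\leq cA_\psi f-2CB_\psi\tilde h$. Since $\tilde h>0$, this contradicts \eqref{E.final}.
\end{proof}

\section{Minimal surfaces with prescribed asymptotic boundary}\label{S.ex}

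Let $\Gamma\subset\pain\hd\times\R$ be a finite union of disjoint Jordan curves. Split its complement into open sets $\Omega^+$ and $\Omega^-$ according to the parity of the number of components of $\Gamma$ separating a point from $t=+\infty$. Each of these sets has boundary $\Gamma$. A {\em fibre} is a component of $L\setminus\Gamma$, for any vertical line $L$. It is {\em short} if its length is at most $\pi$.

A set $W\subset X$ {\em covers} a point of $\pain\hd\times\R$ if it contains all the points of $X$ close to it. Let $\mathcal O$ be $X$ or the exterior of a vertical circular cylinder. An {\em obstacle} is an open set $W\subset\mathcal O$, of finite perimeter in bounded sets, with the following property: near each point of $\partial W\cap\mathcal O$ it is a finite union of smooth domains whose mean curvature vector vanishes or points outward.

The next proposition is a variant of the barrier method of \cite{KM,Co1}.

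\begin{proposition}\label{P.obst}
Let $W^\pm$ be disjoint obstacles with $\pain W^\pm\cap\Omega^\mp=\emptyset$. Suppose that $W^+\cup W^-$ contains $\mathcal O\cap\{|t|>H\}$ for some $H$, and covers a point of each short fibre. Then there is a minimal surface of bounded height, properly embedded in $\mathcal O$, with asymptotic boundary $\Gamma$.
\end{proposition}

\begin{proof}
We use the disk model. We also use the standard theory of perimeter \cite{Gi}: limits of local minimizers are local minimizers, and in dimension three their boundaries are smooth embedded minimal surfaces.

Take the union of the Whitney cubes of the solid cylinder $X$ whose centers are closer to $\Omega^+$ than to $\Omega^-$; add $W^+$ and remove $W^-$. The resulting set $E_0$ has finite perimeter in bounded sets. It covers $\Omega^+$, and its complement covers $\Omega^-$. Let $X_n$ be an exhaustion of $X$ by coaxial solid cylinders. Let $E_n$ minimize the perimeter in $\mathcal O\cap X_{n+1}$ among the sets which contain $W^+$, avoid $W^-$ and agree with $E_0$ outside $X_n$.

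The constraints are locally inactive. Indeed, let $Q$ be one of the smooth domains forming $W^+$ near a boundary point. Moving $\partial Q$ by a transversal Killing field, we foliate a small ball by surfaces whose outer unit normal has nonpositive divergence. The divergence theorem on $Q\setminus F$ shows that replacing a set $F$ by $F\cup Q$ does not increase its perimeter, provided $Q\setminus F$ is relatively compact in the ball. The same applies to $W^-$ and the complement of $F$. So any competitor in a small ball can be made to satisfy the constraints at no cost. Away from $\partial E_0$, the exterior of $X_n$ acts locally as one more such domain.

Thus $E_n$ is locally minimizing in $\mathcal O\cap X_n$, on balls independent of $n$, and also in $\mathcal O\setminus\partial E_0$. A subsequence converges to a set $E$ which is locally minimizing in $\mathcal O$. It suffices to prove that $E$ covers $\Omega^+$ and that its complement covers $\Omega^-$, for then $\pain(\partial E)=\Gamma$.

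Let $q\in\Omega^+$; the other case is the same. If the fibre of $q$ is not short, choose in it a compact segment $S$ of length greater than $\pi$ with $q$ in its interior. If it is short, it contains a point $q_0$ covered by $W^+$. We may assume that $q_0\neq q$, say $q_0$ lies below $q$. We then let $S$ run from $q_0$ to a point slightly above $q$. Write $S=\{\theta\}\times[t_1,t_2]$. Set $J=(t_1,t_2)$ in the first case and $J=(t_2-2\pi,t_2)$ in the second.

Choose a half-plane $P\subset\hd$ around $\theta$ so small that $\overline P\times[t_1,t_2]$ lies in $\mathcal O$ and in the interior of $E_0$. In the second case we also require $\overline P\times\{t_1\}\subset W^+$. Then $\Sigma_n=\partial E_n\cap(\overline P\times[t_1,t_2])$ is compact and minimal.

Let $A$ be a small arc around $\theta$, with closure inside the ideal arc of $P$. Shrink $A$ to $\theta$. Eventually $T(A,J)$ misses $\Sigma_n$, and at no time does its closure meet $\partial\Sigma_n$. By the maximum principle $T(A,J)$ misses $\Sigma_n$ from the start. Each of its sections at a height in $(t_1,t_2)$ is connected and leaves $X_n$, so it lies in $E_n$. As $A$ does not depend on $n$, the set $E$ covers $q$.
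\end{proof}

\begin{lemma}\label{L.W}
Let $I$ be an admissible simple tail of height $\pi$ with $D(I)<+\infty$. For large $R$ there is an open set $W_I\subset\{x>R,\ y<4,\ -1<\tau<\pi+1\}$ such that:
\begin{enumerate}
\item apart from its face in $\{x=R\}$, its boundary is smooth, with mean curvature vector pointing outward;
\item $\pain W_I\setminus I$ lies strictly between the branches;
\item $W_I$ covers the ideal points with $R<x<\infty$ and $|\tau-\pi/2|<\pi/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\int^\infty x(\alpha^++\beta^+)<\infty$. At vertical segments give $\alpha,\beta$ their largest values, so that they are upper semicontinuous. Choose continuous $h_j:\R\to[0,\e]$ with $\int^\infty xh<\infty$, and with $h_0>2\beta^+$ and $h_1>2\alpha^+$ for large $x$. Set
$$
F(x)=2C^2\int_x^\infty(\xi-x)\Big(\int_{\xi-6}^{\xi+6}h+4\om(\xi)\Big)d\xi,\qquad\psi=(1-F)^{-1/C}.
$$
For large $x$ we have $1\leq\psi\leq2$, $|\psi'|\leq\e$ and
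$$
\psi\psi''\geq(1+C)\psi'^2+F''/C>C(B_\psi h+\psi^2\om+\psi'^2).
$$
With $\vp=\psi(x)$, let
$$
W_I=\{x>R,\ \eta<2,\ -1<\tau<\pi+1,\ \Psi^-<0\}.
$$
We have $\Psi^->0$ for $\eta=2$ and for $\tau\in\{-1,\pi+1\}$. So (1) follows from Lemma \ref{L.bar}-(b). At a point of $\pain W_I$ with $x<\infty$ and $\tau\leq\pi/6$, we have $\sin\tau\geq h_0-\Lambda h_0^2>\beta^+$. The upper branch is treated in the same way, and at $x=\infty$ we get $\sin\tau\geq0$. This proves (2). Finally, (3) holds because $v_j=O(\e)$.
\end{proof}

\begin{proof}[Proof of the existence statements of Theorem \ref{T.main}]
Suppose that $\ell=\pi$ and $D(I)<+\infty$. For large $s$, the domain $T=T((R-s,R+s),(-5,\ell+5))$ contains the face of $W_I$ in $\{x=R\}$. Take $s'>s$ such that each branch meets $\{x=R+s'\}$ in one point. Let $\Gamma$ be the boundary of the union of the rectangle $[R-s',R+s']\times[-6,\ell+6]$ with the region between the branches over $x>R$.

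This Jordan curve agrees with $\gamma$ near $I$. Its short fibres lie between the branches, over $x\geq R+s'$. So Proposition \ref{P.obst} applies in $\mathcal O=X$, with the obstacles $W_I\cup T$ and $\{|t|>\ell+7\}$. If $\ell>\pi$ and $R$ is large, the same curve has no short fibre, and the second obstacle suffices.
\end{proof}

\begin{theorem}[Converse of the Asymptotic Theorem]\label{T.conv}
Let $\Gamma\subset\pain\hd\times\R$ be a finite union of disjoint Jordan curves whose simple tails of height $\pi$, if any, are admissible. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the asymptotic boundary of a properly immersed minimal surface with compact boundary.
\item $\Gamma$ is the asymptotic boundary of a properly embedded minimal surface with compact boundary and bounded height.
\item Every tail $I$ of $\Gamma$ has height at least $\pi$, and $D(I)<+\infty$ if the height is $\pi$.
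\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{T.main}. Assume (3). The tails are disjoint subarcs of diameter at least $\pi$, so there are finitely many. The angular coordinate is monotone between them, so they are simple. For each tail $I$ of height $\pi$ take the set $W_I$ of Lemma \ref{L.W}. Call {\em inner} the fibres between its branches over $x>R$. A {\em box} is an open rectangle whose closure misses $\Gamma$.

\medskip
{\em Claim. There are finitely many boxes such that every short fibre is inner or meets one of them.}

\smallskip
By compactness it suffices to treat short fibres $J_n$ converging to a vertical segment $J$, possibly a point. If $J\not\subset\Gamma$, a box around a point of $J\setminus\Gamma$ meets $J_n$ for large $n$. Otherwise, let $I$ be the maximal vertical segment of $\Gamma$ containing $J$. Near $I$, the curve consists of $I$ and two arcs on which the angle is monotone. A vertical line meets each of these arcs in a connected set, so the ends of $J_n$ lie on different arcs. Hence $I$ is a tail and $J=I$. Its height is then $\pi$, and $J_n$ is inner for large $n$. This proves the Claim.

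\medskip
Consider the vertical sides of these boxes and, for each $W_I$, a compact segment of a fibre containing the ideal points of its face $x=R$. Let $S$ be one of these finitely many segments, and let $J$ be its fibre.

If $J$ is not short, choose a box of height greater than $\pi$ containing $S$, and take the corresponding domain $T$. If $J$ is short, we may assume that it meets one of our boxes. Indeed, if $J$ is inner we add a small box meeting $J$ whose closure is covered by $W_I$. We then enlarge this box in a narrow neighborhood of $J$ so that it contains $S$. This leaves its vertical sides unchanged, and its closure still misses $\Gamma$.

Each enlarged or unchanged box has the form $\{\theta\in A,\ c^-(\theta)<t<c^+(\theta)\}$, with continuous functions $c^-<c^+$. Extend these to the circle, keeping $c^-<c^+$. They are the boundary values of entire minimal graphs $U^-<U^+$, continuous up to $\pain\hd$ (B.~Nelli and H.~Rosenberg \cite{NR}; see also \cite[Corollary 4.1]{ST}). To the box we associate the set $\{U^-<t<U^+\}$ over the sector of the disk defined by $A$.

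Take these sets, the domains $T$, the sets $W_I$, and the half-spaces $\{\pm t>H\}$ with $H$ large. Collect them into two unions $W^\pm$ according to which of $\Omega^\pm$ they cover. By construction, the ideal points of each lateral face are covered by a set of the same sign. Sets of opposite signs have disjoint asymptotic boundaries. So, outside a large cylinder, $W^+$ and $W^-$ are disjoint and contain their lateral faces. They are therefore obstacles, and by the Claim they cover a point of each short fibre. We apply Proposition \ref{P.obst} and cut the surface along a larger transversal cylinder. This gives (2).
\end{proof}

\begin{remark}
By Corollary \ref{C.reg}, Theorem \ref{T.conv} applies to all piecewise analytic curves and all regular $C^1$ curves. For $C^1$ curves, condition (3) says only that there is no tail of height less than $\pi$.
\end{remark}

\begin{remark}
The restriction on tails of height $\pi$ in Theorem \ref{T.conv} is part of the converse stated in the Abstract and in the Introduction. We make no claim for curves having a nonadmissible tail of that height.
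\end{remark}

\section{An oscillating tail}

\begin{proposition}
There are two simple tails of height $\pi$, with branches smooth for $\theta>0$ and with the same function $\delta>0$, such that $\int_0\delta\,\theta^{-3}d\theta<\infty$ and exactly one of them is fillable.
\end{proposition}

\begin{proof}
For $x\geq3$ let
$$
m(x)=\frac{\sin\log x}{\sqrt{\log x}},\qquad q=\frac{m'^2}4 .
$$
Then $m^{(j)}=O(x^{-j})$ and $\int^\infty xq=\infty$. Let $w_0$ be a positive nonincreasing solution of $w''=qw$; it is obtained as a limit of solutions with $w(3)=1$ and $w(T)=0$, $T\to\infty$. From $-w_0'=\int_x^\infty qw_0$ we get $w_0^{(j)}=O(w_0x^{-j})$ and $\int^\infty xqw_0<\infty$. Hence $w_0\to0$.

Choose $x_n$ with $x_{n+1}\geq10x_n$ and $w_0(x_n)\leq2^{-n}$. Choose a smooth $\delta>0$, tending to zero, with $\int^\infty x\delta<\infty$ and $\delta\geq2^{-n}x_n^{-2}$ on $[x_n,3x_n]$. The tail with branches $\delta/2$ and $\pi-\delta/2$ is fillable by Corollary \ref{C.slab}. Suppose that the tail with branches $m+\delta/2$ and $m+\pi-\delta/2$ is also fillable, and take $M=M_R$ as in Lemma \ref{L.growth}.

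\smallskip
{\em Step 1: a barrier.} For a function $g(x,t)$ set
\begin{gather*}
\mathcal Qg=(g^2+g_t^2)g_{xx}-2g_xg_tg_{xt},\\
\mathcal Mg=(g_{tt}+g)(1+g_x^2)+\mathcal Qg .
\end{gather*}
On $\{y=g\}$ we have $|\nabla(y-g)|^2J(y-g)=-y^2\mathcal Mg$. So if $\mathcal Mg<0$, the surface $M$ cannot touch this graph from the side $y\leq g$.

Let $\tau=t-m(x)$. For $\psi(x)>0$ a computation gives
\begin{align*}
\psi^{-1}\mathcal Q(\psi\sin\tau)={}&(\psi\psi''-\psi^2m'^2)\sin\tau+2(\psi^2m'^2-\psi'^2)\sin\tau\cos^2\tau\\
&-\psi^2m''\cos\tau-4\psi\psi'm'\sin^2\tau\cos\tau .
\end{align*}
The integral of this expression against $\sin\tau$ over $[0,\pi]$ is $\pi k$, where
$$
k=\tfrac14\big(2\psi\psi''-\psi'^2-\psi^2m'^2\big).
$$
Let $Y(x,\tau)$ solve $Y_{\tau\tau}+Y=-\psi^{-1}\mathcal Q(\psi\sin\tau)$, with $Y=-\pi k/2$ and $Y_\tau=0$ at $\tau=0$. Integration by parts shows that $Y=-\pi k/2$ also at $\tau=\pi$.

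Suppose that $r(x)>0$ is small and that, for $1\leq j\leq4$,
\begin{equation}\label{E.r}
\psi^{j-1}\psi^{(j)}=O(r^j),\qquad\psi^jm^{(j)}=O(r^j),\qquad\psi^jr^{(j)}=O(r^{j+1}).
\end{equation}
Then $Y=O(r^2)$, and each derivative $\psi\partial_x$ gains a factor $r$. So, for $-1\leq\tau\leq\pi+1$, the function $g=\psi(\sin\tau+Y-r^3)$ satisfies
\begin{equation}\label{E.g}
\frac{\mathcal Mg}\psi=-r^3+O(r^4)<0,\qquad \frac g\psi=(1+O(r^2))\sin\tau-\Big(\frac{\pi k}2+r^3\Big).
\end{equation}

\smallskip
{\em Step 2: decay of $M$.} Fix a small $\lambda>0$. For $x\geq R$ and $0<\mu\leq\lambda$ put
$$
w_1=\lambda\sqrt R\,\Big(2-\sqrt{R/x}\Big)\frac{w_0(x)}{w_0(R)},\qquad w=w_1+\mu\sqrt x .
$$
Take $\psi=w^2$ and $r=w^2/x\leq9\lambda^2$. Then \eqref{E.r} holds, with constants independent of $R,\lambda,\mu$. Since $w_0'\leq0$,
$$
k=w^3(w''-qw)\leq-\frac{w^3}{4x^2}\Big(w_1\sqrt{R/x}+\mu\sqrt x\Big).
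$$
From $w^3\leq4(w_1^3+\mu^3x^{3/2})$ and $w_1^2\leq4\lambda^2R$ we get $r^3\leq64\lambda^2|k|$. So $\pi k/2+r^3\leq k<0$, and $g>0$ on the branches.

We have $k\leq-\mu^4/4$ and $\psi\geq\mu^2x$ everywhere. At $x=R$ the same bounds hold with $\lambda$ in place of $\mu$. Fix $R$ large. By \eqref{E.growth} and \eqref{E.g}, the inequality $y<g$ holds on all of $M$ when $\mu=\lambda$. For every $\mu$ it holds at $x=R$, and also for large $x$, locally uniformly in $\mu$. Decreasing $\mu$, we conclude from Step 1 that $y<g$ on $M$ for all $\mu\in(0,\lambda]$.

\smallskip
{\em Step 3: pinching.} Take $n$ large and $\mu\leq w_0(x_n)/\sqrt{3x_n}$. Let $0\leq\chi_2\leq1$ be smooth, supported in $(1,3)$, with $\chi_2(2)=1$. Keep $r$, and replace $\psi$ by
$$
\psi_s=w^2\big(1-s\chi_2(x/x_n)\big),\qquad0\leq s<1 .
$$
Condition \eqref{E.r} holds uniformly in $s$. On $[x_n,3x_n]$ we have
$$
|\pi k/2+r^3|=O(r^2)=O(16^{-n}x_n^{-2}),
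$$
which is less than $\delta/4$. So $g$ stays positive on the branches, and $y<g$ on $M$ for all $s<1$. At $x=2x_n$ we have $g\to0$ as $s\to1$. Hence $M$ misses the plane $\{x=2x_n\}$, contrary to Lemma \ref{L.growth}.
\end{proof}

\end{document}
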